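\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{{\bf 1}}
\newcommand{\zmax}{z_{\max}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1\,:} }{\hfill$\Box$\par\bigskip}
\numberwithin{equation}{section}

\begin{document}

\title{Global existence for nonlinear Schr\"odinger equations\\
with a delayed Kerr response}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We prove that the equation
$i\partial_zA+\Delta_xA\pm\partial_t^2A+(R\ast_t|A|^2)A=0$, $(x,t)\in\R^2\times\R$,
is globally well-posed for all data in $L^2(\R^3)$, provided that the real kernel $R$
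is bounded, uniformly continuous and causal. Without causality solutions can blow up.
We also show that smooth solutions of the 3D Maxwell-Debye system are global for data
of any size, and that in the absence of dispersion in $t$ no delayed response lowers
the critical power for self-focusing.
\end{abstract}


\section{Introduction and main results}

In the paraxial approximation, the envelope $A=A(z,x,t)\in\C$ of a laser pulse
in a Kerr medium is governed by
\begin{equation}\label{nls}
   i\partial_zA+\Delta A+\beta(D_t)A+(\kappa|A|^2+n)A=0,\qquad A(0,x,t)=A_0(x,t).
\end{equation}
The evolution variable is the propagation distance $z\ge0$. The variable $x\in\R^2$
is transverse to the beam, $\Delta=\Delta_x$, and $t\in\R$ is the retarded time.
The real symbol $\beta$ describes the dispersion of the medium, where $D_t=-i\partial_t$.
The usual choice is $\beta(\omega)=\mp\omega^2$. The constant $\kappa\in\R$ measures
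the instantaneous response of the medium, and
\begin{equation}\label{index}
   n(z,x,t)=\int_\R R(t-s)\,|A(z,x,s)|^2\,ds
\end{equation}
is its delayed response. The kernel $R$ is real and causal, that is,
\begin{equation}\label{causal}
   R(t)=0\quad\mbox{for}\quad t\le0.
\end{equation}
Standard examples are given for $t>0$ by $R(t)=\lambda\tau^{-1}e^{-t/\tau}$
(Debye relaxation), $R(t)=\lambda e^{-t/\tau}\sin(\Omega t)$ (Raman response), and
$R(t)=\lambda\sin(\Omega t)$ (wake in a plasma). For the physical background
see \cite{NM,CM,ESL}. The pulse energy $\iint|A|^2\,dx\,dt$ is conserved.
The usual Hamiltonian is not, because $R$ is not even.
\medskip

If $\beta=0$ and $R=0$, then for each $t$ one obtains the mass-critical equation
\begin{equation}\label{cubic}
   i\partial_zu+\Delta u+\kappa|u|^2u=0.
\end{equation}
Let $Q\in H^1(\R^2)$ be the positive radial solution of $\Delta Q+Q^3=Q$.
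For $\kappa=1$ the solution
\begin{equation}\label{blow}
   u_\ast(z,x)=\frac1{1-z}\,Q\Big(\frac x{1-z}\Big)\exp\Big(i\,\frac{4-|x|^2}{4(1-z)}\Big)
\end{equation}
collapses at $z=1$. Below its power there is no collapse \cite{Dod1,Dod2}.

\begin{theorem}[Dodson]\label{dodson}
Let $\kappa\in\R$ and $P>0$ satisfy $\kappa P<\|Q\|_{L^2}^2$. There is $D=D(\kappa,P)$
such that every solution of \eqref{cubic} with $\|u(0)\|_{L^2}^2\le P$ is global
and obeys $\|u\|_{L^4(\R\times\R^2)}\le D$.
\end{theorem}

Whether a finite response time arrests the collapse is an old question.
For Debye relaxation it was studied by Fibich and Papanicolaou \cite{FP},
whose modulation analysis left it open. In terms of the laboratory time $t'=t+z$,
the model with $\beta=0$ reads
\begin{equation}\label{md}
   i(\partial_{t'}+\partial_z)A+\Delta A+(\kappa|A|^2+n)A=0,\qquad
   \tau\,\partial_{t'}n+n=\lambda|A|^2,
\end{equation}
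with $\tau>0$ and $\lambda\in\R$. For $\kappa=0$ this is the Maxwell-Debye system,
which Bid\'egaray \cite{Bid} showed to be locally well-posed. Later work has concentrated
on the Schr\"odinger-Debye system, which describes the solutions that do not depend on $z$.
For this reduced system computations had suggested blow-up \cite{BB},
but the question was answered in the opposite sense in \cite{COS}.

\begin{theorem}[Corcho/Oliveira/Silva]\label{cos}
If $\kappa=0$, then data in $H^1(\R^2)\times L^2(\R^2)$ which are independent of $z$
give rise to a global solution of \eqref{md}.
\end{theorem}

The proof uses an energy identity, in which the derivative of $n$ along the Schr\"odinger
evolution is read off from the relaxation law. For a pulse, the Schr\"odinger evolution and
the relaxation take place in different directions, and this derivative is not controlled.
We know of no global result for large pulses, either for \eqref{md}
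or for \eqref{nls}, \eqref{index} with dispersion.
\medskip

We will work with the fluence
\[ \rho(z,x)=\int_\R|A(z,x,t)|^2\,dt. \]
Our main theorem says that a purely delayed response does not produce collapse,
whatever the energy of the pulse and the signs of $R$ and of the dispersion.

\begin{theorem}\label{main}
Let $\kappa=0$, and let $R\in L^\infty(\R)$ be real and causal. Let $\beta=\beta_0+\beta_1$
with real $\beta_0\in L^\infty(\R)$ and $\beta_1\in C^2(\R)$ such that
$B=\|\beta_0\|_{L^\infty}+\|\beta_1''\|_{L^\infty}<\infty$. Suppose that
\begin{equation}\label{alt}
   R\mbox{ is uniformly continuous on }\R,\qquad\mbox{or}\qquad\beta_1=0.
\end{equation}
Then for every $A_0\in L^2(\R^3)$ there is a unique solution $A\in C([0,\infty);L^2(\R^3))$
of \eqref{nls}, \eqref{index} with $\rho\in L^2([0,Z]\times\R^2)$ for all $Z>0$. It satisfies
\begin{equation}\label{mainbd}
   \int_0^Z\int_{\R^2}\rho^2\,dx\,dz\le C\,(1+BZ),
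\end{equation}
where $C$ depends only on $R$ and $\|A_0\|_{L^2}$. On each $[0,Z]$ the solution depends
smoothly on $A_0$. If $A_0\in H^k(\R^3)$ for some $k\in\mathbb N$, then
$A\in C([0,\infty);H^k(\R^3))$. If $\beta=0$, then $e^{-iz\Delta}A(z)$ converges
in $L^2(\R^3)$ as $z\to\infty$.
\end{theorem}

The Raman and wake kernels are covered with quadratic dispersion of either sign,
and the Debye kernel is covered with bounded dispersion. Causality cannot be dropped.
Indeed, let $R=1$ on all of $\R$ and $\|\phi\|_{L^2(\R)}=1$. Then all the other hypotheses hold,
and $A=u_\ast(z,x)\,(e^{iz\beta(D_t)}\phi)(t)$ is a solution which blows up.
The example also shows that the smoothing in $t$ does not make the problem subcritical,
so that local theory and energy conservation are not enough.

For Lipschitz kernels, such as the Raman kernel, third order dispersion is allowed as well.

\begin{cor}\label{third}
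Let $\kappa=0$, let $R$ be real, causal, bounded and Lipschitz on $\R$, and let
$\beta\in C^2(\R)$ be real with $|\beta''(\omega)|\le B(1+|\omega|)$.
If $A_0,\partial_tA_0\in L^2(\R^3)$, then the solution of \eqref{nls}, \eqref{index} is global.
\end{cor}

Without dispersion we can include an instantaneous response and determine the threshold.
We consider a beam which is switched on at $t=0$, so that the integral in \eqref{index}
extends over $[0,t]$. Put $Y=C_b([0,\infty);L^2(\R^2))\cap L^4([0,\infty)\times\R^2)$,
a space of functions of $(z,x)$.

\begin{theorem}\label{thresh}
Let $\beta=0$, $\kappa\in\R$, $T>0$, and let $R\in L^1([0,T])$ be real.
Suppose that $A_0\in C([0,T];L^2(\R^2))$ satisfies
\begin{equation}\label{power}
   \kappa\max_{t\in[0,T]}\|A_0(\cdot,t)\|_{L^2(\R^2)}^2<\|Q\|_{L^2}^2.
\end{equation}
Then \eqref{nls}, \eqref{index} has a unique solution $A\in C([0,T];Y)$.
For each $t$, $e^{-iz\Delta}A(z,\cdot,t)$ converges in $L^2(\R^2)$ as $z\to\infty$.
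If $A_0\in C([0,T];H^k(\R^2))$ for some $k\in\mathbb N$, then
$\sup_{z,t}\|A(z,\cdot,t)\|_{H^k}<\infty$. For every $\kappa>0$ and every $R$,
the existence statement fails if equality is admitted in \eqref{power}.
\end{theorem}

Condition \eqref{power} does not involve $R$, and it is void for $\kappa\le0$.
Our last result concerns the Cauchy problem in laboratory time.

\begin{theorem}\label{mdthm}
Let $k\ge3$ be an integer, and let $A^{(0)},n^{(0)}\in H^k(\R_z\times\R_x^2)$ with $n^{(0)}$ real.
If $\kappa\sup_z\|A^{(0)}(z,\cdot)\|_{L^2}^2<\|Q\|_{L^2}^2$, then \eqref{md} has a unique solution
$(A,n)\in C([0,\infty);H^k\times H^k)$ with these data at $t'=0$. In particular,
the Maxwell-Debye system has global solutions for all such data, without restriction on their size.
\end{theorem}

We do not treat $\kappa\ne0$ together with dispersion, nor kernels with a jump
together with quadratic dispersion.
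\medskip

The proofs regard $n$ as a large potential in $L^2_{z,x}$. Strichartz estimates for such
potentials are obtained by cutting the axis into pieces on which the potential is small.
We use this standard device in the form in which it appears for the wave equation
in \cite[Lemma 3.5]{Kun}. Since $n$ is real, the $L^2$-norm does not grow from piece to piece,
and $\||A|^2\|_{L^2_{z,x}}$ depends only linearly on $\|n\|_{L^2_{z,x}}$. Related uses of
mass conservation are found in \cite{CHT}, and the combination of a critical space-time
bound with perturbation theory on subintervals is used in \cite{TVZ,FX}.
For $\beta=0$, causality then leads to a linear Volterra inequality in $t$.

Dispersion destroys this structure, since later parts of the pulse can overtake earlier ones,
and for $L^2$ data they can do so arbitrarily fast. Here we decompose $A$ into wave packets
in $t$, in the sense of \cite{CF}. Over a short distance the packets move along straight lines,
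so that any two of them change their order at most once. The main new step,
Lemma \ref{cross}, shows that this suffices to close the estimate,
uniformly in the velocities.

Section \ref{prel} contains the linear estimates and the local theory.
The bound on $\rho$ is derived in Section \ref{flu}, and Section \ref{mainprf} deduces
Theorem \ref{main} and Corollary \ref{third} from it. Theorems \ref{thresh} and \ref{mdthm}
are proved in Sections \ref{thrprf} and \ref{mdprf}. Theorem \ref{dodson} is needed
only if $\kappa\neq0$.
\smallskip

Throughout, $H$ is either $\C$ or $L^2_t(\R)$. Its norm is $|\cdot|_H$, and its inner product
$\langle\cdot,\cdot\rangle$ is linear in the first entry. We write $\|\cdot\|$ for the norm of
$L^2(\R^2;H)$ and $\|\cdot\|_{p,I}$ for the norm of $L^p(I\times\R^2;H)$, and we put
\[ X(I)=C_b(I;L^2(\R^2;H))\cap L^4(I\times\R^2;H),\qquad
   \|u\|_{X(I)}=\sup_{z\in I}\|u(z)\|+\|u\|_{4,I}. \]
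Thus $\|A\|_{4,I}^2=\|\rho\|_{2,I}$. We set $\cL=i\partial_z+\Delta$ if $H=\C$,
and $\cL=i\partial_z+\Delta+\beta(D_t)$ if $H=L^2_t$. Equations are understood in Duhamel form,
and the Fourier transform is unitary.


\section{Some preliminaries}\label{prel}

Let $I$ be a closed interval with left endpoint $a\in\R$, and let $\cL u=F+G$ on $I$.
The Strichartz estimates state that
\begin{equation}\label{stri}
   \|u\|_{X(I)}\le C_\ast\Big(\|u(a)\|+\|F\|_{4/3,I}+\int_I\|G(z)\|\,dz\Big)
\end{equation}
with an absolute constant $C_\ast\ge1$. For $H=\C$ see \cite[Section 2.3]{Caz}.
For $H=L^2_t$ one first applies $e^{-iz\beta(D_t)}$, which removes $\beta$ and changes none
of the norms. One then expands in an orthonormal basis of $H$ and uses Minkowski's inequality,
noting that $4/3\le2\le4$. We will also need the identity
\begin{equation}\label{mass}
   \|u(z)\|^2=\|u(a)\|^2+2\,{\rm Im}\int_a^z\int_{\R^2}\langle F+G,u\rangle\,dx\,dz'.
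\end{equation}
It is elementary for sources in $L^1(I;L^2(\R^2;H))$, and it extends by density and \eqref{stri}.

\begin{lemma}\label{lin}
Let $u\in X(I)$ solve $\cL u=F_0+F+G$, where $|F_0|_H\le U|u|_H$ pointwise
for a function $U\in L^2(I\times\R^2)$. Put $\eps=\|F\|_{4/3,I}+\int_I\|G(z)\|\,dz$.
\begin{itemize}
\item[(a)] We have $\|u\|_{X(I)}\le C(\|u(a)\|+\eps)$, where $C$ depends only
on an upper bound for $\|U\|_{2,I}$.
\item[(b)] Suppose in addition that ${\rm Im}\,\langle F_0,u\rangle=0$ pointwise.
Then there is an absolute constant $C_1$ such that
\begin{equation}\label{lin1}
   \sup_{z\in I}\|u(z)\|\le\|u(a)\|+C_1(1+\|U\|_{2,I})^{1/2}\,\eps,
\end{equation}
and for every interval $J\subset I$,
\begin{equation}\label{lin2}
   \|u\|_{4,J}^2\le C_1(1+\|U\|_{2,J})\Big(\|u(a)\|^2+(1+\|U\|_{2,I})\,\eps^2\Big).
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
Split $J\subset I$ into $N\le1+4C_\ast^2\|U\|_{2,J}^2$ intervals $J'$ with
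$\|U\|_{2,J'}\le1/(2C_\ast)$. On each of them $\|F_0\|_{4/3,J'}\le\|u\|_{4,J'}/(2C_\ast)$.
If $a'$ is the left endpoint of $J'$, then \eqref{stri} gives
\begin{equation}\label{piece}
   \|u\|_{X(J')}\le2C_\ast(\|u(a')\|+\eps).
\end{equation}
Taking $J=I$ and iterating proves (a).

For (b) let $m=\sup_I\|u(z)\|$. Summing the fourth powers of \eqref{piece} we get
\begin{equation}\label{four}
   \|u\|_{4,J}\le2C_\ast N^{1/4}(m+\eps)\le C(1+\|U\|_{2,J})^{1/2}(m+\eps).
\end{equation}
The term $F_0$ does not contribute to \eqref{mass}. Hence, by \eqref{four} for $J=I$,
\[ m^2\le\|u(a)\|^2+2\eps\,(m+\|u\|_{4,I})\le\|u(a)\|^2+\eps'(m+\eps'), \]
where $\eps'=C'(1+\|U\|_{2,I})^{1/2}\eps$ and $C'$ is absolute. It follows that
$m\le\|u(a)\|+2\eps'$, which is \eqref{lin1}. Inserting this into \eqref{four} gives \eqref{lin2}.
\end{proof}

We need the local theory for two equations, namely
\begin{align}
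   \cL u+(R\ast_t|u|^2)u&=0,&&H=L^2_t,\quad R\in L^\infty(\R)\mbox{ real},\label{eqA}\\
   \cL u+(\kappa|u|^2+V)u&=0,&&H=\C,\quad V\in L^2([0,\infty)\times\R^2)\mbox{ real}.\label{eqB}
\end{align}
It follows the argument of Cazenave and Weissler \cite{CW}. Smoothness of maps
refers to real Banach spaces.

\begin{lemma}\label{loc}
Consider \eqref{eqA} or \eqref{eqB} with $u(0)=u_0\in L^2(\R^2;H)$.
\begin{itemize}
\item[(a)] There is a unique maximal solution on an interval $[0,\zmax)$ which belongs
to $X(I)$ for all compact $I\subset[0,\zmax)$. It satisfies $\|u(z)\|=\|u_0\|$.
\item[(b)] If $\|u\|_{4,[0,\zmax)}<\infty$, then $\zmax=\infty$, and $\|u(z)-v(z)\|\to0$
as $z\to\infty$ for a solution $v$ of $\cL v=0$.
\item[(c)] Let $I=[0,Z]$ or $I=[0,\infty)$, and let $u\in X(I)$. Then the solution map
into $X(I)$ is defined and smooth near $u_0$, or near $(u_0,V)$ in the case of \eqref{eqB}.
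\item[(d)] For \eqref{eqA} and $I$ as in (c), if $u_0\in H^k(\R^3)$, then all
$(x,t)$-derivatives of $u$ of order at most $k$ lie in $X(I)$.
If $\partial_tu_0\in L^2(\R^3)$, then $\partial_tu\in X(I)$.
\end{itemize}
\end{lemma}
\begin{proof}
Pointwise in $(z,x)$ we have
\[ |(R\ast(u_1\bar u_2))u_3|_H\le\|R\|_{L^\infty}|u_1|_H|u_2|_H|u_3|_H. \]
Thus in both cases the cubic term comes from a bounded real-trilinear map
$(L^4)^3\to L^{4/3}$. In addition $\|Vu\|_{4/3,I}\le\|V\|_{2,I}\|u\|_{4,I}$.
By \eqref{stri}, the Duhamel map is a contraction on a small ball of $L^4(I\times\R^2;H)$,
once $I$ is so short that the free solution is small in $L^4$ and $V$ is small in $L^2$.
Uniqueness follows from Lemma \ref{lin}(a), and conservation from \eqref{mass}. This proves (a).

In (b) the nonlinear term lies in $L^{4/3}$ on $[0,\zmax)$. By \eqref{stri}, the pull-back
of $u(z)$ under the free flow converges as $z\to\zmax$. If $\zmax$ were finite,
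the solution could therefore be continued.

For (c), split $I$ into finitely many intervals on which the $L^4$-norm of $u$ and the
$L^2$-norm of $V$ are small. On each of them the linearized Duhamel equation is a small
perturbation of the identity. Apply the implicit function theorem there,
and compose the resulting maps.

Finally, \eqref{eqA} is invariant under translations in $(x,t)$. If $u_0\in H^k$, then
$y\mapsto u_0(\cdot+y)$ is a $C^k$ map from $\R^3$ into $L^2$. By (c) the translates of $u$
form a $C^k$ map into $X(I)$, which gives the first claim of (d).
For the second one, translate in $t$ only.
\end{proof}


\section{Bounds on the fluence}\label{flu}

We begin with a Gronwall lemma for a family of densities which move along straight lines,
each of them being driven only by those which are momentarily ahead of it.

\begin{lemma}\label{cross}
Let $I$ be a compact interval and $L>0$. For $\alpha\in\R^d$ let $t_\alpha:\R\to\R$
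be an affine function, $m_\alpha\ge0$ a number, and $\rho_\alpha\ge0$ a function
on $I\times\R^2$, all jointly measurable. Define
\[ \rho=\int\rho_\alpha\,d\alpha,\qquad
   W_\alpha(z,x)=\int\one_{\{t_\gamma(z)<t_\alpha(z)\}}\,\rho_\gamma(z,x)\,d\gamma. \]
Suppose that $\int m_\alpha\,d\alpha\le L$, that $\|\rho\|_{2,I}<\infty$,
and that for almost every $\alpha$,
\begin{equation}\label{crosshyp}
   \|\rho_\alpha\|_{2,J}\le m_\alpha\,(1+\|W_\alpha\|_{2,J})
   \quad\mbox{for all intervals }J\subset I.
\end{equation}
Then
\[ \|\rho\|_{2,I}\le\Phi(L):=(1+2L^2e^L)^{1/2}\,(1+2Le^L). \]
\end{lemma}
\begin{proof}
Put $d\mu=m_\alpha\,d\alpha$ and $N=\lceil2L^2e^L\rceil$. If $t_\alpha$ and $t_\gamma$ have
different slopes, they agree at exactly one point $\zeta(\alpha,\gamma)$.
Restrict $\mu\otimes\mu$ to such pairs and push it forward by $\zeta$. The result is a measure
on $\R$ of total mass at most $L^2$. Cutting $I$ at its quantiles, we obtain at most $N$
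intervals whose interiors each have measure at most $L^2/N$.

Let $J$ be one of these intervals, and let $E$ be the set of pairs for which
$\zeta(\alpha,\gamma)$ is defined and lies in the interior of $J$.
Then $(\mu\otimes\mu)(E)\le L^2/N$. Denote by $\theta_\alpha$ the value of $t_\alpha$
at the midpoint of $J$. If $(\alpha,\gamma)\notin E$ and $z$ is interior to $J$, then
$t_\gamma(z)<t_\alpha(z)$ holds if and only if $\theta_\gamma<\theta_\alpha$. Set
\[ S=\|\rho\|_{2,J},\qquad y_\alpha=\|\rho_\alpha\|_{2,J},\qquad
   \Psi(\theta)=\int\one_{\{\theta_\gamma<\theta\}}\,y_\gamma\,d\gamma
   \quad(-\infty<\theta\le\infty). \]
Since $W_\gamma\le\rho$, \eqref{crosshyp} gives $y_\gamma\le(1+S)m_\gamma$.
In particular $\Psi$ is bounded. We use Minkowski's inequality,
and we apply this crude bound to the pairs in $E$. This yields
\[ \|W_\alpha\|_{2,J}\le\Psi(\theta_\alpha)+(1+S)\int\one_E(\alpha,\gamma)\,d\mu(\gamma). \]
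Insert this into \eqref{crosshyp} and integrate over $\{\theta_\alpha<\theta\}$ to get
\[ \Psi(\theta)\le K+\int\one_{\{\theta_\alpha<\theta\}}\,\Psi(\theta_\alpha)\,d\mu(\alpha),
   \qquad K=L+(1+S)\frac{L^2}N. \]
By symmetry, the set $\{\theta_{\alpha_1}>\dots>\theta_{\alpha_k}\}$ has
$\mu^{\otimes k}$-measure at most $L^k/k!$. Since $\Psi$ is bounded,
iteration shows that $\Psi\le Ke^L$. Therefore
\[ S\le\Psi(\infty)\le Le^L+\tfrac12(1+S), \]
so that $S\le1+2Le^L$. It remains to sum $S^2$ over the at most $N$ intervals.
\end{proof}

For the rest of this section, $\kappa=0$, and $R$ is real and causal with $|R|\le1$.
We let $\beta=\beta_0+\beta_1$ with $\beta_0\in L^\infty$ and $\beta_1\in C^2$, and we assume
\eqref{alt}. No bound on $\beta_1''$ is needed at this point. For $h\in(0,1]$ define
\[ r(\xi,\omega)=\beta(\xi)-\beta_1(\omega)-\beta_1'(\omega)(\xi-\omega),\qquad
   r_h(\xi)=\sup_{|\omega-\xi|\le1/h}|r(\xi,\omega)|. \]

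Fix a Schwartz function $g$ on $\R$ with $\|g\|_{L^2}=1$ and ${\rm supp}\,\hat g\subset[-1,1]$,
and put $g_h(t)=h^{-1/2}g(t/h)$. For $\alpha=(y,\omega)\in\R^2$ we introduce the line
and the wave packet
\begin{equation}\label{packet}
   t_\alpha(z)=y-z\beta_1'(\omega),\qquad
   \varphi_\alpha(z,t)=\frac1{\sqrt{2\pi}}\,e^{i(\omega t+z\beta_1(\omega))}\,g_h(t-t_\alpha(z)).
\end{equation}
The Fourier transform of $\varphi_\alpha(z,\cdot)$ is supported in $\{|\xi-\omega|\le1/h\}$.
Differentiation gives
$i\partial_z\varphi_\alpha=-[\beta_1(\omega)+\beta_1'(\omega)(D_t-\omega)]\varphi_\alpha$, that is,
\begin{equation}\label{packeq}
   i\partial_z\varphi_\alpha+\beta(D_t)\varphi_\alpha=r(D_t,\omega)\varphi_\alpha.
\end{equation}

\begin{lemma}\label{planch}
Fix $z$, and write $t_\alpha=t_\alpha(z)$ and $\varphi_\alpha=\varphi_\alpha(z,\cdot)$.
If $f\in L^2(\R)$, and if $w=w(s)$ and $q=q(t,s)$ are bounded and continuous, then
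\begin{align}
   \int w(t_\alpha)\,|\langle q(\cdot,t_\alpha)f,\varphi_\alpha\rangle|^2\,d\alpha
   &=\iint w(s)\,|q(t,s)f(t)|^2\,|g_h(t-s)|^2\,dt\,ds,\label{P1}\\
   \int|\langle f,r(D_t,\omega)\varphi_\alpha\rangle|^2\,d\alpha
   &\le\int r_h(\xi)^2\,|\hat f(\xi)|^2\,d\xi.\label{P2}
\end{align}
\end{lemma}
\begin{proof}
For fixed $\omega$ replace $y$ by $s=y-z\beta_1'(\omega)$. The factor $e^{iz\beta_1(\omega)}$
drops out, and Plancherel's theorem in $\omega$, for fixed $s$, gives \eqref{P1}. Next,
\[ \hat\varphi_\alpha(\xi)=\frac1{\sqrt{2\pi}}\,e^{iz\beta_1(\omega)}
   e^{-i(\xi-\omega)s}\,\hat g_h(\xi-\omega). \]
By Plancherel's theorem in $s$, for fixed $\omega$, the left side of \eqref{P2} equals
\[ \iint|\hat f(\xi)|^2\,r(\xi,\omega)^2\,|\hat g_h(\xi-\omega)|^2\,d\xi\,d\omega. \]
Since $\hat g_h$ has norm one and is supported in $[-1/h,1/h]$, \eqref{P2} follows.
\end{proof}

\begin{proposition}\label{short}
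Let $M>0$ and $\Lambda=\Phi(2C_1M)$. There are $h\in(0,1]$ and $\delta>0$, depending only on
$M$ and $R$, with the following property. If $I=[a,b]$ is compact and $A\in X(I)$ solves
\eqref{eqA} with $\|A(a)\|^2\le M$ and
\begin{equation}\label{shorthyp}
   \int_I\|r_h(D_t)A(z)\|\,dz\le\delta,
\end{equation}
then $\|\rho\|_{2,I}\le\Lambda$.
\end{proposition}
\begin{proof}
The hypotheses pass to every $[a,b']\subset I$, and $\|\rho\|_{2,[a,b']}$ is continuous in $b'$
and vanishes for $b'=a$. Hence it suffices to prove the claim under the additional assumption
\begin{equation}\label{boot}
   \|\rho\|_{2,I}\le2\Lambda.
\end{equation}

{\it Step 1: The equation for the packets.} Suppose first that $R$ is uniformly continuous.
Define $u_\alpha(z,x)=\langle A(z,x,\cdot),\varphi_\alpha(z,\cdot)\rangle$ and
$\rho_\alpha=|u_\alpha|^2$. Each $u_\alpha$ belongs to the scalar space $X(I)$.
By \eqref{P1} with $w=q=1$, the integral $\int\rho_\alpha\,d\alpha$ is the fluence $\rho$. Put
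\[ V_\alpha(z,x)=\int R\big(t_\alpha(z)-t_\gamma(z)\big)\,\rho_\gamma(z,x)\,d\gamma. \]
This potential is real. If $W_\alpha$ is defined as in Lemma \ref{cross}, then causality gives
\begin{equation}\label{VW}
   |V_\alpha|\le W_\alpha\le\rho.
\end{equation}

We may write $u_\alpha=\langle e^{-iz\beta(D_t)}A,e^{-iz\beta(D_t)}\varphi_\alpha\rangle$.
The second entry is a $C^1$ function of $z$ with values in $L^2_t$, because its spectrum
lies in a fixed compact set. So the product rule applies, and \eqref{eqA}
and \eqref{packeq} lead to
\begin{equation}\label{ueq}
   i\partial_zu_\alpha+\Delta u_\alpha=-V_\alpha u_\alpha+F_\alpha+G_\alpha,
\end{equation}
where
\[ F_\alpha=\langle(V_\alpha-n)A,\varphi_\alpha\rangle,\qquad
   G_\alpha=-\langle A,r(D_t,\omega)\varphi_\alpha\rangle. \]

{\it Step 2: The errors.} Let
\[ \varpi(\sigma)=\sup_t|R(t+\sigma)-R(t)|,\qquad
   \eta=\Big(\int\varpi(\sigma)^2\,|g_h(\sigma)|^2\,d\sigma\Big)^{1/2}. \]
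We have $\varpi\le2$, and $\varpi(\sigma)\to0$ as $\sigma\to0$. Thus $\eta\to0$ as $h\to0$.
Now fix $(z,x)$. Formula \eqref{P1} with $q=1$ and $w(s)=R(t_\alpha-s)$ shows that
\[ V_\alpha=n_h(t_\alpha),\qquad\mbox{where}\quad
   n_h(s)=\int n(s+\sigma)\,|g_h(\sigma)|^2\,d\sigma. \]
By \eqref{index} we have $|n(t)-n(s)|\le\varpi(t-s)\rho$. Hence $|n_h(s)-n(s)|\le\eta\rho$,
and $q(t,s)=n_h(s)-n(t)$ satisfies $|q(t,s)|\le(\eta+\varpi(t-s))\rho$.
A second application of \eqref{P1}, with this $q$ and $w=1$, gives
\[ \int|F_\alpha|^2\,d\alpha\le4\eta^2\rho^3. \]
By Minkowski's inequality and \eqref{boot},
\[ \int\|F_\alpha\|_{4/3,I}^2\,d\alpha\le4\eta^2\,\|\rho^{3/2}\|_{4/3,I}^2
   =4\eta^2\,\|\rho\|_{2,I}^3\le32\,\eta^2\Lambda^3. \]
In the same way, \eqref{P2} and \eqref{shorthyp} imply that
\[ \int\Big(\int_I\|G_\alpha(z)\|\,dz\Big)^2d\alpha
   \le\Big(\int_I\|r_h(D_t)A(z)\|\,dz\Big)^2\le\delta^2. \]
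Therefore $\eps_\alpha=\|F_\alpha\|_{4/3,I}+\int_I\|G_\alpha(z)\|\,dz$ satisfies
$\int\eps_\alpha^2\,d\alpha\le64\eta^2\Lambda^3+2\delta^2$. We fix $h$ and $\delta$,
in terms of $M$ and $R$ only, so small that this bound implies
\begin{equation}\label{small}
   (1+2\Lambda)\int\eps_\alpha^2\,d\alpha\le M.
\end{equation}

{\it Step 3: Conclusion.} Apply \eqref{lin2} to \eqref{ueq}, with $F_0=-V_\alpha u_\alpha$
and $U=W_\alpha$. In view of \eqref{VW} and \eqref{boot}, this gives \eqref{crosshyp} with
\[ m_\alpha=C_1\big(\|u_\alpha(a)\|^2+(1+2\Lambda)\,\eps_\alpha^2\big). \]
Since $\int\|u_\alpha(a)\|^2\,d\alpha=\|A(a)\|^2\le M$, we have $\int m_\alpha\,d\alpha\le2C_1M$
by \eqref{small}. Lemma \ref{cross} yields $\|\rho\|_{2,I}\le\Phi(2C_1M)=\Lambda$.

{\it Step 4: The case $\beta_1=0$.} Now $R$ is only bounded, $r_h=|\beta_0|$, and no packets
are needed. Take $h=1$, $\alpha\in\R$, $t_\alpha(z)=\alpha$, and
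\[ u_\alpha=A|_{t=\alpha},\qquad V_\alpha=n|_{t=\alpha},\qquad F_\alpha=0,\qquad
   G_\alpha=-(\beta_0(D_t)A)|_{t=\alpha}. \]
By Minkowski's inequality, $nA\in L^2_tL^{4/3}_{z,x}$ and $\beta_0(D_t)A\in L^2_tL^1_zL^2_x$.
Thus Duhamel's formula for $i\partial_z+\Delta$ can be read for almost every fixed $t$.
By \eqref{stri}, almost every $u_\alpha$ lies in $X(I)$ and solves \eqref{ueq}.
Again \eqref{VW} holds. Moreover $\int\eps_\alpha^2\,d\alpha\le\delta^2$, which gives
\eqref{small} for small $\delta$. Step 3 applies without change.
\end{proof}


\section{Proofs of Theorem \ref{main} and Corollary \ref{third}}\label{mainprf}

We may assume that $R\neq0$ and $A_0\ne0$. After replacing $A$ by $\|R\|_{L^\infty}^{1/2}A$
and $R$ by $R/\|R\|_{L^\infty}$, we may also assume that $|R|\le1$. Let $A$ be the maximal
solution from Lemma \ref{loc} and $M=\|A_0\|^2$, and let $\Lambda$, $h$, $\delta$ be
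as in Proposition \ref{short}.
\bigskip

\begin{proof}[Proof of Theorem \ref{main}]
Taylor's formula gives $r_h\le Bh^{-2}$. Since $\|A(z)\|^2=M$ for all $z$,
condition \eqref{shorthyp} holds on every compact $I\subset[0,\zmax)$ with
$B|I|\le\delta h^2M^{-1/2}$. For $Z<\zmax$ we split $[0,Z]$ into such intervals and obtain
\[ \|\rho\|_{2,[0,Z]}^2\le\Lambda^2\Big(1+\frac{M^{1/2}}{\delta h^2}\,BZ\Big). \]
By Lemma \ref{loc}(b) this forces $\zmax=\infty$, and \eqref{mainbd} is proved.
Uniqueness, smooth dependence and persistence of regularity are contained
in Lemma \ref{loc}(a), (c), (d). If $\beta=0$, then we can take $B=0$.
Hence $\|A\|_{4,[0,\infty)}<\infty$, and Lemma \ref{loc}(b) gives the convergence
of $e^{-iz\Delta}A(z)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{third}]
Here we take $\beta_1=\beta$, and Taylor's formula gives $r_h(\xi)\le Bh^{-3}(1+|\xi|)$.
Suppose that $\zmax<\infty$. By Lemma \ref{loc}(b) there are points
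$0=z_0<z_1<z_2<\dots<\zmax$ such that $\|\rho\|_{2,I_j}=2\Lambda$ for $I_j=[z_{j-1},z_j]$
and all $j\ge1$. By Lemma \ref{loc}(d), the function $w=\partial_tA$ lies in $X(I_j)$,
and it solves
\[ \cL w=-nw-(R'\ast|A|^2)A. \]
We apply \eqref{lin1} with $F_0=-nw$, $U=\rho$ and $\eps\le\|R'\|_{L^\infty}(2\Lambda)^{3/2}$.
This gives $\sup_{I_j}\|w(z)\|\le\|w(z_{j-1})\|+C$. Here and below the constants
are independent of $j$. Consequently $\|r_h(D_t)A(z)\|\le Cj$ on $I_j$.

The conclusion of Proposition \ref{short} fails on $I_j$, so \eqref{shorthyp} must fail as well.
Thus $|I_j|\ge\delta/(Cj)$ for all $j$, which contradicts $\sum_j|I_j|\le\zmax<\infty$.
\end{proof}


\section{Proof of Theorem \ref{thresh}}\label{thrprf}

In this section $H=\C$, and we write $\|\cdot\|_p=\|\cdot\|_{p,[0,\infty)}$.
The linear dependence on the potential in \eqref{lin2} persists for the cubic equation
below the ground state.

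\begin{lemma}\label{slice}
Let $P>0$ and $\kappa P<\|Q\|_{L^2}^2$. If $\|u_0\|^2\le P$ and $V\in L^2([0,\infty)\times\R^2)$
is real, then the solution $u=\cS(u_0,V)$ of \eqref{eqB} is global, belongs to $Y$, and satisfies
\begin{equation}\label{slicebd}
   \|u\|_4^2\le K\,(1+\|V\|_2),\qquad K=K(\kappa,P).
\end{equation}
The map $V\mapsto\cS(u_0,V)\in Y$ is Lipschitz on bounded sets, uniformly for $\|u_0\|^2\le P$.
\end{lemma}
\begin{proof}
Let $D$ be as in Theorem \ref{dodson}. Consider an interval $[a,b]\subset[0,\zmax)$ with
$\|V\|_{2,[a,b]}\le\eps_0$. Since $\|u(a)\|^2\le P$, the solution $v$ of \eqref{cubic}
with $v(a)=u(a)$ has $L^4$-norm at most $D$. The difference solves
\[ \cL(u-v)=-\kappa(|u|^2u-|v|^2v)-Vu. \]
Suppose that $\|u\|_{4,[a,z]}\le D+1$ for some $z\le b$. Then Lemma \ref{lin}(a),
with $U=2|\kappa|(|u|^2+|v|^2)$ and $F=-Vu$, gives
$\|u-v\|_{4,[a,z]}\le C(\kappa,D)\,\eps_0$. We choose $\eps_0=\eps_0(\kappa,P)$
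such that this is at most $1/2$. Then $\|u\|_{4,[a,z]}\le D+1/2$,
and by continuity $\|u\|_{4,[a,b]}\le D+1$.

Every compact subinterval of $[0,\zmax)$ is a union of at most $1+\eps_0^{-2}\|V\|_2^2$
such intervals. Hence
\[ \|u\|_{4,[0,\zmax)}^4\le(1+\eps_0^{-2}\|V\|_2^2)(D+1)^4. \]
Together with Lemma \ref{loc}(b), this proves global existence and \eqref{slicebd}.
For the last claim let $u_j=\cS(u_0,V_j)$. Apply Lemma \ref{lin}(a) to $u_1-u_2$ with
$U=|V_1|+2|\kappa|(|u_1|^2+|u_2|^2)$ and $F=(V_2-V_1)u_2$, and use \eqref{slicebd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thresh}]
Choose $P>0$ with $\max_t\|A_0(t)\|^2\le P$ and $\kappa P<\|Q\|_{L^2}^2$.
Let $\mathcal Z$ be the space of continuous maps from $[0,T]$ into the real space
$L^2([0,\infty)\times\R^2)$. A function $A\in C([0,T];Y)$ is a solution if and only if
$A(t)=\cS(A_0(t),n(t))$, where $n\in\mathcal Z$ is a fixed point of
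\[ (\Gamma n)(t)=\int_0^tR(t-s)\,|\cS(A_0(s),n(s))|^2\,ds. \]
The map $\cS$ is smooth by Lemma \ref{loc}(c), and in particular $\Gamma$ maps
$\mathcal Z$ into itself. Put $c(\sigma)=\int_0^Te^{-\sigma s}|R(s)|\,ds$, so that
$c(\sigma)\to0$ as $\sigma\to\infty$. Fix $\sigma\ge0$ with $Kc(\sigma)\le1/2$,
and consider the closed set
\[ \mathcal B=\{n\in\mathcal Z:\ 1+\|n(t)\|_2\le2e^{\sigma t}\mbox{ for all }t\in[0,T]\}. \]
For $n\in\mathcal B$, \eqref{slicebd} gives
\[ 1+\|(\Gamma n)(t)\|_2\le1+2Kc(\sigma)e^{\sigma t}\le2e^{\sigma t}. \]
Thus $\Gamma\mathcal B\subset\mathcal B$.

By Lemma \ref{slice}, the map $V\mapsto|\cS(A_0(s),V)|^2$ is Lipschitz from any bounded subset
of $L^2$ into $L^2$, with a constant $K'$ that is independent of $s$. Hence $\Gamma$
is a contraction on any bounded subset of $\mathcal Z$ for the equivalent norm
$\sup_te^{-\sigma't}\|n(t)\|_2$, once $K'c(\sigma')\le1/2$. This gives a fixed point
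in $\mathcal B$, and it shows that the fixed point is unique in $\mathcal Z$.
The convergence of $e^{-iz\Delta}A(z,\cdot,t)$ follows from Lemma \ref{loc}(b).

The map $(A_0,n)\mapsto\Gamma n$ is smooth on the open set defined by \eqref{power}.
At the fixed point, its derivative in $n$ has norm at most $1/2$ in a weighted norm as above.
By the implicit function theorem, $A\in C([0,T];Y)$ depends smoothly on $A_0\in C([0,T];L^2)$.
If $A_0\in C([0,T];H^k)$, then the $x$-translates of $A_0$ form a $C^k$ map into $C([0,T];L^2)$.
As in Lemma \ref{loc}(d), the $x$-derivatives of $A$ of order at most $k$
belong to $C([0,T];Y)$.

Finally, let $\kappa>0$ and $A_0(x,t)=\kappa^{-1/2}u_\ast(0,x)$ with $u_\ast$ from \eqref{blow}.
Then equality holds in \eqref{power}. A solution in $C([0,T];Y)$ would have $n=0$ at $t=0$.
By uniqueness for \eqref{cubic} it would equal $\kappa^{-1/2}u_\ast$ for $t=0$ and $z<1$.
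This is impossible, because $u_\ast\notin L^4([0,1)\times\R^2)$.
\end{proof}


\section{Proof of Theorem \ref{mdthm}}\label{mdprf}

In this section we write $A=A(t',z,x)$ and $n=n(t',z,x)$. The linear part of \eqref{md}
generates a semigroup on $H^k\times H^k$, and $H^k(\R^3)$ is an algebra. So there is a unique
maximal solution on an interval $[0,T_{\max})$, and $n$ is real. Suppose that $T_{\max}<\infty$.

It is enough to show that $A$ is bounded on $[0,T_{\max})\times\R^3$. Then $n$ is bounded
by the second equation in \eqref{md}. The inequality
\[ \|fg\|_{H^k}\le C\,(\|f\|_{L^\infty}\|g\|_{H^k}+\|f\|_{H^k}\|g\|_{L^\infty}) \]
and Gronwall's lemma then bound the $H^k$-norms, which contradicts maximality.

Fix $z_1\in\R$. For $t\in[0,T_{\max})$ we restrict the solution to the ray which
reaches $z_1$ at time $t$. That is, for $z\in I_t=[z_1-t,z_1]$ we define
\[ u^t(z,x)=A(z-z_1+t,z,x),\qquad V^t(z,x)=n(z-z_1+t,z,x). \]
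Since $H^3(\R^3)\subset C_b(\R;H^2(\R^2))$, both functions lie in $C(I_t;H^2(\R^2))$.
The function $u^t$ solves \eqref{eqB} on $I_t$ with potential $V^t$, and it equals
$A^{(0)}(z_1-t,\cdot)$ at the left endpoint. By \eqref{stri}, its $x$-derivatives of order
at most two lie in $X(I_t)$. The relaxation law gives
\[ V^t(z,x)=e^{-(z-z_1+t)/\tau}\,n^{(0)}(z,x)
   +\frac\lambda\tau\int_0^te^{-(t-s)/\tau}\,\one_{I_s}(z)\,|u^s(z,x)|^2\,ds. \]
Let $\nabla=\nabla_x$, and put $v_j(t)=\|\nabla^jV^t\|_{2,I_t}$ for $j=0,1,2$.
These functions are continuous, and they satisfy
\begin{equation}\label{volt}
   v_j(t)\le\|\nabla^jn^{(0)}\|_{L^2(\R^3)}
   +\frac{|\lambda|}\tau\int_0^t\big\|\nabla^j|u^s|^2\big\|_{2,I_s}\,ds.
\end{equation}
From now on, constants may depend on the data, on the parameters and on $T_{\max}$,
but not on $z_1$ or $t$.

We extend $V^t$ by zero and apply Lemma \ref{slice}, which gives
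$\|u^t\|_{4,I_t}^2\le K(1+v_0(t))$. By \eqref{volt} and Gronwall's lemma,
\begin{equation}\label{ind}
   v_j(t)+\|\nabla^ju^t\|_{X(I_t)}\le C
\end{equation}
holds for $j=0$. Now let $j\in\{1,2\}$, and assume \eqref{ind} for all smaller indices.
If $w$ is an $x$-derivative of $u^t$ of order $j$, then $\cL w=F_0+F$ with
\[ |F_0|\le\big(|V^t|+3|\kappa||u^t|^2\big)|w| \]
and
\[ |F|\le|\nabla^jV^t|\,|u^t|+C\,(j-1)\big(|\nabla V^t|\,|\nabla u^t|+|u^t|\,|\nabla u^t|^2\big). \]
Lemma \ref{lin}(a) and H\"older's inequality yield $\|\nabla^ju^t\|_{X(I_t)}\le C(1+v_j(t))$,
and therefore
\[ \big\|\nabla^j|u^t|^2\big\|_{2,I_t}\le C(1+v_j(t)). \]
Using \eqref{volt} and Gronwall's lemma once more, we obtain \eqref{ind} for this $j$.

In particular $\|A(t,z_1,\cdot)\|_{H^2(\R^2)}=\|u^t(z_1)\|_{H^2(\R^2)}\le C$ for all
$z_1\in\R$ and $t<T_{\max}$. Since $H^2(\R^2)\subset L^\infty(\R^2)$, the function $A$
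is bounded. Hence $T_{\max}=\infty$. \hfill$\Box$


\end{document}
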